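\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cc}{{\mathrm{cc}}}
\newcommand{\Bcc}{B^{\cc}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Retractions and Alexander Invariants]
{Retractions and the Alexander Invariant of a Hyperplane Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

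\begin{abstract}
Cohen and Suciu proved that the Alexander invariant of a central
arrangement maps onto a sum of local Alexander invariants, and that this
map becomes an isomorphism after completion exactly when a certain
integer matrix, read off from the intersection lattice, is surjective.
We give a short proof over $\Z$, which includes their bounds and formulas
for the Chen ranks.  The map has an additive section, and a one-line
identity shows that this section splits the whole $I$-adic filtration.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the fundamental group of the complement of a central
arrangement $\A$ of $n$ complex hyperplanes.  Conjugation makes the
Alexander invariant $B=G'/G''$ a module over
$\Lambda=\Z[G/G']=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$.  The powers of the
augmentation ideal $I$ filter $B$, and the successive quotients are the
Chen groups of $G$.  Their ranks are denoted by $\theta_k$.

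Each rank two flat $V$ of $\A$ has a local Alexander invariant $B_V$.
In \cite{CS2}, Cohen and Suciu give a presentation for $B$, and deduce
from it their main theorem, which compares $B$ with
$\Bcc=\bigoplus_V B_V$.  There is a surjection $\Pi:B\to\Bcc$, so
$\theta_k$ is at least the sum $\theta_k^\cc$ of the local Chen ranks.
The difference $\theta_3-\theta_3^\cc$ is the rank of the cokernel of a
combinatorially defined integer matrix $\overline\Psi_3$.  Finally, $\Pi$
induces an isomorphism of $I$-adic completions if and only if
$\overline\Psi_3$ is surjective, and then $\theta_k=\theta_k^\cc$ for all
$k\ge2$.  We prove all of these statements in Theorem~\ref{thm:main},
after deriving the presentation in Theorem~\ref{thm:pres}.

The original proof constructs a chain map from the presentation of $B$ to
a free resolution of $\Bcc$.  This takes an induction on the length of a
pure braid and a ten-case formula for the exterior square of the Gassner
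representation.  The mapping cone is then reduced by changes of basis over
a power series ring.  A second approach is due to Papadima and Suciu
\cite{PS}.  They show, by successive inductions with the Jacobi identity,
that the holonomy Lie algebra decomposes in all degrees $\ge2$ if it does
so in degree three, and they pass to $G$ by formality.  This gives the
Chen groups of such an arrangement, and also its lower central series
quotients, which we do not treat.  Suciu \cite{Su} gives another proof of
the decomposition of $\widehat B$ with rational coefficients, and refers
to \cite{CS2} for the integral statement.  In a different direction,
Aprodu, Farkas, Raicu and Suciu \cite{AFRS} have recently expressed
$\theta_k$ in terms of resonance for $k\ge\max\{2,n-1\}$.

We work directly in $B$.  The group $G$ retracts onto a free subgroup for
each $V$.  The retractions define $\Pi$, and the inclusions define an
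additive section $\sigma$ of $\Pi$.  Although $\sigma$ need not be
$\Lambda$-linear, on each summand it is linear in the local variables.
This is enough to show that, for every $\A$,
\[
I^{m+1}B=\sigma(I^{m+1}\Bcc)\oplus I^mK \qquad (m\ge0),
\]
where $K=\ker\Pi$.  The theorem thereby reduces to finding the abelian
group $K/IK$, for which one needs only the leading terms of the
relations.  No computation with braid generators, mapping cone, Lie
algebra, or formality theorem is involved.  The topological input is the
braid monodromy presentation of $G$, which is also the starting point of
\cite{CS2}.

Several of the ingredients are known.  The derivation of the presentation
is a compressed form of the one in \cite{CS2}.  The section $\sigma$ is
the group-theoretic counterpart of the map $\iota$ of \cite[\S3]{PS},
which is used there to recover Falk's lower bounds \cite{Fa} for the lower
central series ranks.  Retractions of arrangement groups are studied by
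Cohen, Falk and Randell \cite{CFR}.  The calculation of the first two
graded pieces of $B$ is standard; compare \cite[\S2]{ACCM}.  What appears
to be new is the displayed splitting, and its use in place of the
constructions described above.

The paper is arranged as follows.
\begin{itemize}
\item In section~\ref{sec:pres}, we derive the presentation of $B$.
\item In section~\ref{sec:split}, we construct $\Pi$ and $\sigma$, and
split the filtration.
\item In section~\ref{sec:comb}, we identify $K/IK$ with
$\coker\overline\Psi_3$, and deduce the main theorem.
\item In section~\ref{sec:example}, we check the criterion by hand in an
example.
\end{itemize}

\begin{conv}
We write $[u,v]=uvu^{-1}v^{-1}$, and use the same symbol for the class of
this commutator in an Alexander invariant.  For a $\Lambda$-module $N$,
put $\gr_mN=I^mN/I^{m+1}N$ and $\widehat N=\varprojlim N/I^mN$.  A bar
over a $\Lambda$-linear map denotes its reduction modulo $I$.  Let $F$ be
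the free group on $x_1,\dots,x_n$, and let $E=\Z^n$ be its
abelianization, with basis $e_1,\dots,e_n$.  For
$J\subset\{1,\dots,n\}$, the subgroups generated by the basis elements
indexed by $J$ are $F(J)$ and $E(J)$.  We set $J'=J\setminus\{\min J\}$,
$s_J=\sum_{j\in J}e_j$, and $x_J=\prod_{j\in J}x_j$, with factors in
increasing order.
\end{conv}

\section{A Presentation of the Alexander Invariant}\label{sec:pres}

This section records the facts that we quote, and derives from them a
presentation of $B$.  The arrangement need not be central here.

\subsection{Chen Groups}
The $k$th Chen group of $G$ is the $k$th lower central series quotient of
$G/G''$.  For $g\in G$ and $b\in B$ we have $[g,b]=(g-1)b$.  Hence, as
Massey \cite{Ma} observed, the $k$th term of that series is $I^{k-2}B$,
and
\begin{equation}\label{eq:massey}
\theta_k(G)=\rank\gr_{k-2}B\qquad(k\ge2).
\end{equation}
A free group of rank $r$ has $\theta_k=(k-1)\binom{k+r-2}{k}$ for
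$k\ge2$; see \cite{Ch}.

\subsection{The Group of an Arrangement}
A generic plane section changes neither $G$ nor the flats of rank at most
two.  So we take $\A$ to consist of $n$ lines in $\C^2$.  We identify each
intersection point with the set $V$ of indices of the lines through it,
and write $L_2(\A)$ for the collection of these vertex sets.

The braid monodromy of $\A$ has one generator
$\delta_V\circ A_V\circ\delta_V^{-1}$ for each $V$.  Here $A_V$ is the
full twist on the strands in $V$, and $\delta_V$ is a pure braid, both
acting on $F$ by the Artin representation.  The relations $A_V(w)=w$
amount to $[x_V,x_i]=1$ for $i\in V'$, and the Zariski--van Kampen theorem
takes the form
\begin{equation}\label{eq:group}
G=\bigl\langle x_1,\dots,x_n \bigm|
[\delta_V(x_V),\delta_V(x_i)],\ \ V\in L_2(\A),\ i\in V'\bigr\rangle;
\end{equation}
see \cite[\S\S4--6]{CS1}.  The number of relators, $\sum_V(|V|-1)$, is the
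second Betti number $b_2$ of the complement.  All we need to know about a
pure braid $\delta$ is that
\begin{equation}\label{eq:artin}
\delta(x_j)\text{ is conjugate to }x_j,
\qquad \delta(x_1\cdots x_n)=x_1\cdots x_n;
\end{equation}
see \cite[Ch.~1]{Bi}.

\subsection{Commutators and the Koszul Complex}
Let $C_1=\Lambda\otimes E$ and $C_k=\ext{k}C_1$, and let
$C_k(J)=\Lambda\otimes\ext{k}E(J)$.  The Koszul differentials
$d_k:C_k\to C_{k-1}$ form the graded derivation with $d_1(e_j)=t_j-1$.
Since $t_1-1,\dots,t_n-1$ is a regular sequence, this complex is exact in
positive degrees.

The abelianized Fox gradient $\nabla:F\to C_1$ is determined by
$\nabla x_j=e_j$ and $\nabla(uv)=\nabla u+u\nabla v$, where $F$ acts
through $x_j\mapsto t_j$.  Modulo $I$, the vector $\nabla u$ is the class
of $u$ in $E$.  The product rule gives $d_1\nabla u=u-1$ and
\begin{equation}\label{eq:fox}
\nabla[u,v]=(u-1)\nabla v-(v-1)\nabla u=d_2(\nabla u\wedge\nabla v).
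\end{equation}
The Gassner matrix of a pure braid $\delta$ is given by
$\Theta(\delta)e_j=\nabla\delta(x_j)$.  It satisfies
$\Theta(\delta)\nabla u=\nabla\delta(u)$, since both sides obey the same
product rule.  Define $\Phi:\bigoplus_VC_1(V')\to C_2$ on the summand
indexed by $V$ by
\[
\Phi(e_i)=\nabla\delta_V(x_V)\wedge\nabla\delta_V(x_i)
=\bigl(\ext{2}\Theta(\delta_V)\bigr)(\nabla x_V\wedge e_i).
\]

\begin{thm}[{\cite[Theorem 5.3]{CS2}}]\label{thm:pres}
There is an isomorphism $B\cong C_2/(\im\Phi+\im d_3)$, under which
$[u,v]$ corresponds to $\nabla u\wedge\nabla v$.  Thus $B$ has a
presentation with $\binom n2$ generators and $\binom n3+b_2$ relations.
\end{thm}

\begin{proof}
The maximal abelian cover of a wedge of $n$ circles has chain complex
$d_1:C_1\to C_0$, and $\nabla u$ is the chain traced by the lift of $u$.
So $\nabla$ identifies $F'/F''$ with $\ker d_1\cong C_2/\im d_3$.  By
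\eqref{eq:fox}, $[u,v]$ corresponds to $\nabla u\wedge\nabla v$.  The
relators in \eqref{eq:group} lie in $F'$, so $B$ is the quotient of
$F'/F''$ by the submodule they generate.  Their classes are the elements
$\Phi(e_i)$.
\end{proof}

\section{Splitting the Filtration}\label{sec:split}

From now on, $\A$ is a generic section of a central arrangement.  No two
lines are parallel, so \emph{each pair of indices lies in exactly one
vertex set}.  We use this to split off the local part of $B$.

\subsection{Retractions}
For $V\in L_2(\A)$, replacing $x_{\min V}$ by $x_V$ gives a new basis of
$F$.  Let $\rho_V:F\to F(V')$ be the retraction that fixes $x_i$ for
$i\in V'$ and kills the other members of this basis, namely $x_V$ and the
$x_j$ with $j\notin V$.

\begin{lem}\label{lem:retract}
The homomorphism $\rho_V$ factors through $G$.
\end{lem}

\begin{proof}
Consider the relators at a vertex set $U$.  By \eqref{eq:artin},
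$\rho_V\delta_U(x_j)=1$ for $j\notin V$.  If $U\ne V$, then
$|U\cap V|\le1$, so $\rho_V\delta_U(F(U))$ is cyclic, and these relators
map to $1$.  If $U=V$, they map to $1$ because
\[
\rho_V\delta_V(x_V)=\rho_V\delta_V(x_1\cdots x_n)
=\rho_V(x_1\cdots x_n)=\rho_V(x_V)=1.\qedhere
\]
\end{proof}

\subsection{The Projection and Its Section}
Let $B_V$ be the Alexander invariant of the free group $F(V')$.  It is a
module over $\Lambda_V=\Z[t_i^{\pm1}:i\in V']$, and we make it a
$\Lambda$-module through the ring retraction $\Lambda\to\Lambda_V$ induced
by $\rho_V$.  This is the local module of \cite{CS2}.  Indeed, the vertex
group used there is obtained from $F$ by making $x_V$ and the $x_j$,
$j\notin V$, central.  It is therefore $F(V')\times\Z^{n-|V'|}$, with
$\rho_V$ as the first projection.

Put $\Bcc=\bigoplus_VB_V$.  The homomorphisms $\rho_V:G\to F(V')$ induce a
$\Lambda$-linear map $\Pi:B\to\Bcc$, whose kernel we call $K$.  The
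homomorphisms $F(V')\subset F\to G$ induce maps $B_V\to B$, whose sum is
an additive map $\sigma:\Bcc\to B$.  Writing $I_V$ for the augmentation
ideal of $\Lambda_V$, we have by construction
\begin{equation}\label{eq:linear}
I^mB_V=I_V^mB_V,\qquad
\sigma(cb)=c\,\sigma(b)\quad\text{for }c\in\Lambda_V,\ b\in B_V.
\end{equation}
In particular, $\sigma(I^m\Bcc)\subset I^mB$ for all $m$.

Since each pair lies in one vertex set,
$\ext{2}E=\bigoplus_V\ext{2}E(V)$.  Also $E(V)=\Z s_V\oplus E(V')$.
Therefore
\begin{equation}\label{eq:basis}
\ext{2}E=R\oplus\bigoplus_V\ext{2}E(V'),
\end{equation}
where $R$ has basis $\{s_V\wedge e_i: V\in L_2(\A),\ i\in V'\}$.  These
basis vectors are the reductions of the relations $\Phi(e_i)$.  So
$\overline\Phi$ is injective, with image $R$.

\begin{lem}\label{lem:section}
We have $\Pi\sigma=\id$ and $K\subset IB$.
\end{lem}

\begin{proof}
On $F(V')$, the map $\rho_V$ is the identity, while $\rho_U$ has cyclic
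image for $U\ne V$.  Hence $\Pi\sigma=\id$.

By Theorem~\ref{thm:pres}, $B/IB=\ext{2}E/R$.  By \eqref{eq:basis}, this
group is generated by the classes $[x_i,x_j]$ with $i,j$ in some $V'$.  So
any $z\in B$ can be written as $\sigma(b)+y$ with $y\in IB$.  If $z\in K$,
then $b=-\Pi(y)\in I\Bcc$.  Thus $\sigma(b)\in IB$, and $z\in IB$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:split}
For every $m\ge0$, there is a decomposition of abelian groups
\[
I^{m+1}B=\sigma(I^{m+1}\Bcc)\oplus I^mK.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:section} and \eqref{eq:linear}, the sum is direct and is
contained in $I^{m+1}B$.  We prove the other inclusion by induction.  For
$m=0$, write $z\in IB$ as $\sigma\Pi z+(z-\sigma\Pi z)$.

For $m\ge1$, the inductive hypothesis gives
$I^{m+1}B=I\sigma(I^m\Bcc)+I^mK$.  By \eqref{eq:linear}, the first term is
additively generated by elements $a\,\sigma(cb)$ with $a\in I$,
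$c\in I_V^m$ and $b\in B_V$, and
\[
a\,\sigma(cb)=\sigma(acb)+c\,\bigl(a\,\sigma(b)-\sigma(ab)\bigr).
\]
The element in parentheses is killed by $\Pi$.  So the right side lies in
$\sigma(I^{m+1}\Bcc)+I^mK$.
\end{proof}

\begin{cor}\label{cor:split}
The sequence
$0\to\widehat K\to\widehat B\xrightarrow{\widehat\Pi}\widehat B^{\cc}\to0$
is exact.  Moreover, $\gr_0B\cong\gr_0\Bcc$, and for $m\ge1$ there are
isomorphisms of abelian groups
\[
\gr_mB\cong\gr_m\Bcc\oplus\gr_{m-1}K.
\]
\end{cor}

\begin{proof}
Since $B=\sigma(\Bcc)\oplus K$, the proposition gives
\[
B/I^{m+1}B\cong(\Bcc/I^{m+1}\Bcc)\oplus(K/I^mK),
\]
compatibly in $m$, with $\Pi$ inducing the first projection.  Take inverse
limits for the first claim, and successive quotients for the others.
\end{proof}

\section{The Combinatorial Criterion}\label{sec:comb}

It remains to compute $K/IK$.  We first recall the maps in terms of which
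Cohen and Suciu state their results.

\subsection{The Maps $\Psi_2$ and $\Psi_3$}\label{subsec:psi}
Fix $V$.  Let $u_1,\dots,u_n$ be the basis of $F$ with $u_{\min V}=x_V$
and $u_j=x_j$ otherwise.  The formula $T_Ve_j=\nabla u_j$ defines a
unipotent automorphism of $C_1$.  Let $C_2(V')\wedge C_{k-2}$ be the
summand of $C_k$ spanned by the basis monomials having at least two
indices in $V'$.  For $k=2,3$, define
\[
\Psi_k:C_k\to\bigoplus_VC_2(V')\wedge C_{k-2}
\]
by taking its $V$-component to be $\ext{k}T_V^{-1}$ followed by the
coordinate projection.

In \cite{CS2}, the map $B\to\Bcc$ is the one induced by $\Psi_2$, where
$e_i\wedge e_j\in C_2(V')$ represents $[x_i,x_j]\in B_V$.  This map is our
$\Pi$.  To see this, use the basis $\nabla u_i\wedge\nabla u_j$ ($i<j$) of
$C_2$, which represents the classes $[u_i,u_j]$.  The $V$-components of
both maps give $[x_i,x_j]$ if $i,j\in V'$, and zero otherwise.  In
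particular, $\Psi_2$ carries $\im\Phi$ into the relations of $\Bcc$.  This
is \cite[Proposition 6.2]{CS2}, the step proved there by induction on
braid words.

Let $p_V:E\to E(V')$ be the abelianization of $\rho_V$.  Let $E_V^\perp$
be the span of the $e_j$ with $j\notin V'$, and let $q_V:E\to E_V^\perp$
be the coordinate projection.  The map $p_V+q_V$ sends $s_V$ to
$e_{\min V}$ and fixes $e_j$ for $j\ne\min V$, so it equals
$\overline T_V^{\,-1}$.  Define $\partial:\ext{3}E\to E\otimes\ext{2}E$ by
\[
\partial(a\wedge b\wedge c)
=a\otimes(b\wedge c)+b\otimes(c\wedge a)+c\otimes(a\wedge b).
\]
Expanding $\ext{3}(p_V+q_V)$, and keeping the terms with at least two
factors $p_V$, we find that the $V$-component of $\overline\Psi_3$ is
\begin{equation}\label{eq:psibar}
\bigl(\ext{3}p_V,\ (q_V\otimes\ext{2}p_V)\,\partial\bigr):
\ext{3}E\to\ext{3}E(V')\oplus\bigl(E_V^\perp\otimes\ext{2}E(V')\bigr).
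\end{equation}

\subsection{The Group $K/IK$}
We compare both $K/IK$ and $\coker\overline\Psi_3$ with the abelian group
\begin{equation}\label{eq:Q}
Q=\frac{E\otimes\ext{2}E}
{E\otimes R+\im\partial+\sum_VE(V')\otimes\ext{2}E(V')}.
\end{equation}

\begin{lem}\label{lem:KQ}
There is an isomorphism $K/IK\cong Q$.
\end{lem}

\begin{proof}
Put $N=\im\Phi+\im d_3$, so that
$\gr_1B=IC_2/(I^2C_2+(N\cap IC_2))$.  Since $\im d_3\subset IC_2$ and
$\overline\Phi$ is injective, $N\cap IC_2=I\im\Phi+\im d_3$.  Identify
$IC_2/I^2C_2$ with $E\otimes\ext{2}E$ by
$(t_k-1)\,e_i\wedge e_j\mapsto e_k\otimes(e_i\wedge e_j)$.  The images of
$I\im\Phi$ and $\im d_3$ are then $E\otimes R$ and $\im\partial$, so
\[
\gr_1B=(E\otimes\ext{2}E)/(E\otimes R+\im\partial).
\]
By Proposition~\ref{prop:split} for $m=0$ and $m=1$, the group $K/IK$ is
the quotient of $\gr_1B$ by the image of $\sigma(I\Bcc)$.  By
\eqref{eq:linear}, this image is spanned by the classes
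$(t_k-1)[x_i,x_j]$ with $i,j,k$ in a common $V'$.  These give the last
term in the denominator of \eqref{eq:Q}.
\end{proof}

\begin{lem}\label{lem:QPsi}
There is an isomorphism $Q\cong\coker\overline\Psi_3$.  This group depends
only on the collection $L_2(\A)$, and not on the ordering of the lines.
\end{lem}

\begin{proof}
We have $p_V(s_V)=0$, and $p_V(E(U))$ has rank at most one for $U\ne V$.
So $\ext{2}p_V$ is the projection onto $\ext{2}E(V')$ in
\eqref{eq:basis}.  Hence the map
\[
(q_V\otimes\ext{2}p_V)_V:E\otimes\ext{2}E\to
\bigoplus_VE_V^\perp\otimes\ext{2}E(V')
\]
is onto, with kernel $E\otimes R+\sum_VE(V')\otimes\ext{2}E(V')$.  Thus
$Q$ is the cokernel of the composite of this map with $\partial$.  By
\eqref{eq:psibar}, $Q$ is therefore the quotient of
$\coker\overline\Psi_3$ by the images of the summands $\ext{3}E(V')$.
These images are zero.  Indeed, for $\omega\in\ext{3}E(V')$, the
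$V$-component of $\overline\Psi_3(\omega)$ is $(\omega,0)$, and the other
components vanish by the same rank condition.

For the second claim, note that $R=\sum_Vs_V\wedge E(V)$.  Also, for
$a,b\in E(V')$,
\[
s_V\otimes(a\wedge b)\equiv\partial(s_V\wedge a\wedge b)
\pmod{E\otimes R}.
\]
Since $E(V)=\Z s_V\oplus E(V')$ and
$\ext{2}E(V)\subset R+\ext{2}E(V')$, we may replace $V'$ by $V$ in
\eqref{eq:Q} without changing the denominator.  The resulting description
of $Q$ does not involve the ordering.
\end{proof}

\subsection{The Main Theorem}
For $k\ge2$, set
\[
\theta_k^\cc=\rank\gr_{k-2}\Bcc
=(k-1)\sum_{V\in L_2(\A)}\binom{k+|V|-3}{k}.
\]
Parts (1)--(3) below are the conclusions about $B$ in Theorems 6.3, 6.5,
7.5 and 7.9 and Corollary 7.2 of \cite{CS2}.  Part (4) is the rational
form of the criterion; compare \cite{PS} and \cite{Su}.

\begin{thm}\label{thm:main}
Let $\A$ be a central arrangement, or a generic plane section of one.
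\begin{enumerate}
\item The map $\Pi:B\to\Bcc$ induced by $\Psi_2$ is surjective.  We have
$\theta_k\ge\theta_k^\cc$ for all $k\ge2$, with equality for $k=2$.
\item The kernel of $\widehat\Pi$ is $\widehat K$, and
$\theta_k=\theta_k^\cc+\rank\gr_{k-3}\widehat K$ for $k\ge3$.  The group
$\coker\overline\Psi_3$ is determined by the intersection lattice, and
\[
\theta_3=\theta_3^\cc+\rank\coker\overline\Psi_3.
\]
\item The map $\widehat\Pi:\widehat B\to\bigoplus_V\widehat B_V$ is an
isomorphism if and only if $\overline\Psi_3$ is surjective, and this holds
if and only if $\widehat\Psi_3$ is surjective.  In that case,
$\theta_k=\theta_k^\cc$ for all $k\ge2$.
\item The equality $\theta_k=\theta_k^\cc$ holds for all $k\ge2$ if and
only if $\coker\overline\Psi_3$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:KQ} and \ref{lem:QPsi},
$K/IK\cong\coker\overline\Psi_3$, and this group is combinatorial.  The
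module $K$ is finitely generated over the Noetherian ring $\Lambda$, so
$\gr_m\widehat K=\gr_mK$.  Parts (1) and (2) now follow from
Lemma~\ref{lem:section}, Corollary~\ref{cor:split} and \eqref{eq:massey}.

By Corollary~\ref{cor:split}, $\widehat\Pi$ is an isomorphism exactly when
$\widehat K=0$.  If $K=IK$, then $K=I^mK$ for all $m$, so $\widehat K=0$.
The converse holds because $\widehat K$ maps onto $K/IK$.  Next,
$I\widehat\Lambda$ lies in the Jacobson radical of $\widehat\Lambda$.  So,
by Nakayama's lemma, $\widehat\Psi_3$ is onto if and only if
$\overline\Psi_3$ is.  Together with (1) and (2), this proves (3).

Finally, $\gr_mK$ is a quotient of $(I^m/I^{m+1})\otimes(K/IK)$.  If
$K/IK$ is finite, then so is every $\gr_mK$, and $\theta_k=\theta_k^\cc$
for all $k\ge2$.  If it is infinite, then $\theta_3>\theta_3^\cc$.  This
proves (4).
\end{proof}

\section{An Example}\label{sec:example}

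The description \eqref{eq:Q} is convenient for calculation.  Write
$(k|ij)$ for the class of $e_k\otimes(e_i\wedge e_j)$ in $Q$, and let $V$
be the vertex set containing $i$ and $j$.  This class is zero if $k\in V$
or if $|V|=2$.  If $|V|=3$, it depends up to sign only on $k$ and $V$, and
we denote it by $\pm(k|V)$.  The image of $\partial$ gives the relations
$(i|jk)+(j|ki)+(k|ij)=0$.

\begin{exm}
Take the arrangement $xyz(y+z)(x-z)(2x+y)=0$ of
\cite[Example 8.1]{CS2}.  Its triple points are $126$, $135$ and $234$,
and all other vertices are double points.  Let $V=126$.  Since $14$ and
$46$ are double points, the relation for $\{1,4,6\}$ gives $(4|V)=0$.
Likewise, $\{2,5,6\}$ gives $(5|V)=0$.  The permutation
$(1\,2\,3)(4\,5\,6)$ preserves the lattice and permutes the triple points
cyclically; applying it twice to $(4|V)=0$ gives $(6|135)=0$.  The
relation for $\{1,3,6\}$ now gives $(3|V)=0$.  So all generators attached
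to $V$ vanish, and $Q=0$ by symmetry.  By Theorem~\ref{thm:main},
\[
\widehat B\cong\widehat B_{126}\oplus\widehat B_{135}\oplus\widehat B_{234},
\]
and $\theta_k=3(k-1)$ for $k\ge2$.
\end{exm}

\begin{thebibliography}{ACCM}

\bibitem[AFRS]{AFRS}
M.~Aprodu, G.~Farkas, C.~Raicu, and A.~I. Suciu,
\emph{Suciu's Conjecture on hyperplane arrangements},
preprint (2026), arXiv:2610.06683.

\bibitem[ACCM]{ACCM}
E.~Artal, J.~Carmona, J.~I. Cogolludo, and M.~A. Marco,
\emph{Invariants of combinatorial line arrangements and Rybnikov's
example}, arXiv:math/0403543.

\bibitem[Bi]{Bi}
J.~S. Birman, \emph{Braids, links, and mapping class groups},
Ann. of Math. Studies, vol.~82, Princeton Univ. Press, 1974.

\bibitem[Ch]{Ch}
K.~T. Chen, \emph{Integration in free groups},
Ann. of Math. (2) \textbf{54} (1951), 147--162.

\bibitem[CFR]{CFR}
D.~C. Cohen, M.~J. Falk, and R.~C. Randell,
\emph{Discriminantal bundles, arrangement groups, and subdirect products
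of free groups}, arXiv:1008.0417.

\bibitem[CS1]{CS1}
D.~C. Cohen and A.~I. Suciu,
\emph{The braid monodromy of plane algebraic curves and hyperplane
arrangements}, Comment. Math. Helv. \textbf{72} (1997), 285--315.

\bibitem[CS2]{CS2}
D.~C. Cohen and A.~I. Suciu,
\emph{Alexander invariants of complex hyperplane arrangements},
Trans. Amer. Math. Soc. \textbf{351} (1999), 4043--4067;
arXiv:alg-geom/9703030.

\bibitem[Fa]{Fa}
M.~Falk, \emph{The cohomology and fundamental group of a hyperplane
complement}, in: Singularities, Contemp. Math., vol.~90,
Amer. Math. Soc., 1989, 55--72.

\bibitem[Ma]{Ma}
W.~S. Massey, \emph{Completion of link modules},
Duke Math. J. \textbf{47} (1980), 399--420.

\bibitem[PS]{PS}
S.~Papadima and A.~I. Suciu,
\emph{When does the associated graded Lie algebra of an arrangement group
decompose?}, Comment. Math. Helv. \textbf{81} (2006), 859--875.

\bibitem[Su]{Su}
A.~I. Suciu, \emph{On the topology and combinatorics of decomposable
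arrangements}, arXiv:2404.04784.

\end{thebibliography}

\end{document}
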